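\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\oD{\overline D}
\def\oH{\overline H}
\def\Da{\Delta^{\alpha/2}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Stable processes with general return kernels]
{Existence and uniqueness of reflected stable processes with general return kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an isotropic $\alpha$-stable process, $\alpha\in(0,2)$, that is sent
back into a bounded $C^1$ open set by a return kernel whenever it jumps out.
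The kernel may be non-symmetric and singular. The returns can accumulate at the
boundary in finite time. Under a continuity condition and a moment condition on
the rescaled kernel, we prove that the process has exactly one continuation:
the martingale problem, with no boundary condition on the test functions, is
well posed among processes that spend zero time on the boundary. The solution
is a Feller process, and it is the scaling limit of heavy-tailed random walks
with the same return kernel, whatever their microscopic behavior at the
boundary. We also solve the associated Neumann problem and identify the
boundary decay exponent. The results cover censoring, normal and oblique
projection, mirror reflection, the nonlocal Neumann condition, and the return
kernels of Kim, Song and Vondra\v{c}ek.
\end{abstract}

\maketitle

\noindent{\bf MSC 2020:} Primary 60J76, 60J50; Secondary 60G52, 60F17, 35R11.

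\section{Introduction}\label{s:intro}

This paper is about Markov processes obtained from an isotropic
$\alpha$-stable process by putting it back into an open set each time it jumps
out. We show that for a large class of rules for putting it back, symmetric or
not, there is one and only one way to run such a process for all times.

Throughout, $d\ge2$, $\alpha\in(0,2)$, and $D\subset\R^d$ is a bounded $C^1$
open set with inward unit normal $n(Q)$, $Q\in\partial D$. We write
$\delta(x)=\operatorname{dist}(x,\partial D)$. Let $X$ be the isotropic
$\alpha$-stable process, with generator $\Da$ and L\'evy density
$j(w)=\mathcal A(d,\alpha)|w|^{-d-\alpha}$. A \emph{return kernel} is a Borel
family of probability measures $R(x,z;dy)$ on $\oD$, indexed by $x\in\oD$ and
$z\notin\oD$. When $X$ tries to jump from $x$ to $z$, it is placed at a point
with law $R(x,z;\cdot)$. This creates additional jumps with the
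\emph{resurrection kernel}
\begin{equation}\label{e:q}
q(x,dy)=\int_{\R^d\setminus\oD}j(z-x)R(x,z;dy)\,dz,\qquad x\in D,
\end{equation}
and leads to the operator
\begin{equation}\label{e:L}
Lf(x)=\text{p.v.}\int_D(f(y)-f(x))j(y-x)\,dy+\int_{\oD}(f(y)-f(x))\,q(x,dy).
\end{equation}
Piecing together copies of $X$ defines a process only until the boundary is
reached, which often happens in finite time. For diffusions, the question of
what happens next was settled by Stroock and Varadhan \cite{SV}. For stable
processes it has been studied one rule at a time.

The best understood case is the symmetric one, where Dirichlet forms are
available. It contains the censored process \cite{BBC,GM} and the process
behind the nonlocal Neumann condition \cite{DROV,Von}. Kim, Song and
Vondra\v{c}ek \cite{KSV} introduced a large family of return kernels in the
half-space, chosen so that $q$ is symmetric. They proved the boundary Harnack
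principle and Green function estimates for the process killed at the boundary.
For symmetric jump kernels blowing up at the boundary, heat kernel estimates
and the boundary Harnack principle in more general sets were then obtained in
\cite{CKSV1,CKSV2,CKSV3}. Symmetry is a fragile property, however. The formula
of \cite{KSV} need not produce a symmetric $q$ once the boundary is curved.

Much less is known without symmetry. On the half-line, self-similar rules can
be analyzed through the Lamperti transform \cite{KSV1d}. Bogdan and Kunze
\cite{BK} treat kernels that return the process to a fixed compact subset of
$D$ with probability bounded below, so that the returns do not accumulate.
B\'ethencourt and Fournier \cite{BF} use excursion theory to construct, in
strongly convex domains, the process whose jumps are stopped at the boundary.
Barles, Chasseigne, Georgelin and Jakobsen \cite{BCGJ} asked whether the
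classical picture, a unique reflected process to which consistent
approximations converge, has an analog for jump processes. They developed a
viscosity theory for four rules in the half-space, without constructing the
processes. For mirror reflection they left open whether there is an underlying
Markov process in a general domain. Projection in smooth domains is studied by
viscosity methods in \cite{BGJ}.

We now give our set-up. Let $q$ be a kernel from $D$ to $\oD$, not necessarily
of the form \eqref{e:q}. We look at $q$ from the point $x$ at the scale
$\delta(x)$:
$$
\nu_x(A):=\delta(x)^\alpha\,q\big(x,\,x+\delta(x)A\big),\qquad x\in D,\ A\subset\R^d .
$$

\smallskip\noindent
\textbf{(A1)} The map $x\mapsto\nu_x$ extends to a weakly continuous map from
$\oD$ to the finite measures on $\R^d$.

\smallskip\noindent
\textbf{(A2)} There is $\sigma\in(0,1\wedge\alpha)$ such that
$\sup_{x\in D}\int|w|^\sigma\nu_x(dw)<\infty$.

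\smallskip\noindent
For $Q\in\partial D$ and $n=n(Q)$, the measure $\nu_Q$ is carried by
$\{1+w\cdot n\ge0\}$. For $0<s\le\sigma$ put
\begin{equation}\label{e:psi}
\psi_Q(s):=\text{p.v.}\int_{1+w\cdot n>0}\big((1+w\cdot n)^s-1\big)j(w)\,dw
+\int\big((1+w\cdot n)^s-1\big)\nu_Q(dw).
\end{equation}
This function plays the role of the constant $C(\alpha,s,\mathcal B)$ in
\cite{KSV}.

\smallskip\noindent
\textbf{(A3)} $\psi_Q(\sigma)>0$ for every $Q\in\partial D$.

\smallskip\noindent
The \emph{boundary exponent} is $p(Q):=\inf\{s\in(0,\sigma]:\psi_Q(s)>0\}$.
We call a return kernel \emph{local} if, for some $\Lambda$,
\begin{equation}\label{e:R}
\int|y-x|^\sigma R(x,z;dy)\le\Lambda|z-x|^\sigma,\qquad x\in\oD,\ z\notin\oD .
\end{equation}
For such kernels \textbf{(A2)} holds, and \textbf{(A3)} is automatic if
$\sigma>\alpha/2$; see Proposition \ref{p:universal}. In particular, if the
displacement $|y-x|$ is at most a constant times $|z-x|$, then the continuity
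condition \textbf{(A1)} is our only assumption.

\begin{defn}\label{d:mp}
A probability measure on the space of c\`adl\`ag paths in $\oD$, with
coordinate process $Y$, \emph{solves the martingale problem for $L$} if

(i) $\int_0^\infty\1_{\partial D}(Y_t)\,dt=0$ almost surely;

(ii) for every $f\in C_c^\infty(\R^d)$, $Lf(Y_s)$ is almost surely locally
integrable in $s$, and $M^f_t:=f(Y_t)-f(Y_0)-\int_0^tLf(Y_s)\,ds$ is a local
martingale.
\end{defn}

Our main result is the following.

\begin{thm}\label{t:main}
Assume \textbf{(A1)}--\textbf{(A3)}.

\noindent{\rm(a)} For every initial distribution on $\oD$, the martingale
problem for $L$ has exactly one solution. The solutions $(\P_x)_{x\in\oD}$ form
a conservative Feller process on $\oD$, which has exactly one invariant
probability measure.

\noindent{\rm(b)} Let $(\mu_t)_{t\ge0}$ be a weakly continuous family of
probability measures on $\oD$ with $\mu_t(\partial D)=0$ for a.e.\ $t$. Suppose
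that $\int_0^t\mu_s(|Lf|)\,ds<\infty$ and
$\mu_t(f)-\mu_0(f)=\int_0^t\mu_s(Lf)\,ds$ for all $t>0$ and
$f\in C_c^\infty(\R^d)$. Then $\mu_t$ is the law of $Y_t$ under $\P_{\mu_0}$.
\end{thm}

Definition \ref{d:mp} involves no boundary condition, no local time and no
direction of reflection. This is unlike the case of diffusions, and the reason
is the inequality $p<1$. For general $q$ that threshold is sharp: if the
exponent exceeds $1$ at some boundary point, there is no solution starting
from that point (Proposition \ref{p:sharp}).

Theorem \ref{t:main} rests on a boundary regularity result. An \emph{exponent
function} is a smooth function $\gamma$ on $\R^d$ with values in a compact
subset of $(0,\sigma)$. It is \emph{admissible} if $\gamma>p$ on $\partial D$.
Let $C^\gamma(\oD)$ be the space of functions for which the first of the
following norms is finite:
$$
\|u\|_{C^\gamma}:=\|u\|_\infty+\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|^{\gamma(x)}},
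\qquad
\|g\|_\gamma:=\sup_{x\in D}\delta(x)^{\alpha-\gamma(x)}|g(x)|.
$$
For non-smooth $u$, $Lu$ is understood in the sense of distributions; see
\eqref{e:split}.

\begin{thm}\label{t:neumann}
Assume \textbf{(A1)}--\textbf{(A3)}. There is $\kappa_0>0$ such that the
following holds for every admissible $\gamma$ with $\gamma\le p+\kappa_0$ on
$\partial D$, and every $\lambda>0$. For each $g\in C(D)$ with
$\|g\|_\gamma<\infty$, the equation $\lambda u-Lu=g$ in $D$ has exactly one
solution $u\in C^\gamma(\oD)$. It satisfies
$\|u\|_{C^\gamma}\le C\|g\|_\gamma$, with $C$ independent of $g$, and
$u(x)=\E_x\int_0^\infty e^{-\lambda t}g(Y_t)\,dt$.
\end{thm}

Thus the Neumann condition for $L$ is H\"older continuity of order strictly
greater than $p$. The next result shows that $p$ is the decay rate of the
process killed at $T:=\inf\{t\ge0:Y_t\in\partial D\}$. In particular, the
boundary is hit whenever $p$ does not vanish identically.

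\begin{thm}\label{t:decay}
Assume \textbf{(A1)}--\textbf{(A3)}. For all $Q\in\partial D$ and $t>0$,
$$
\lim_{D\ni x\to Q}\frac{\log\P_x(T>t)}{\log\delta(x)}=p(Q).
$$
\end{thm}

Our last result is an invariance principle. Let $\phi$ be a bounded even
probability density on $\R^d$ with $\phi(w)/j(w)\to1$ as $|w|\to\infty$, and
fix $K_0>0$. For $h>0$, let $R_h$ be a return kernel with $R_h=R$ when
$|z-x|>K_0h$. When $|z-x|\le K_0h$, we only require that $R_h(x,z;\cdot)$ be
carried by $\{|y-x|\le K_0h\}$. The Markov chain $S^h$ on $\oD$ moves as
follows. From $x$ it proposes $z=x+hZ$, where $Z$ has density $\phi$. It goes
to $z$ if $z\in\oD$, and to a point with law $R_h(x,z;\cdot)$ otherwise.

\begin{thm}\label{t:walk}
Let $R$ satisfy \eqref{e:R}, and let the kernel \eqref{e:q} satisfy
\textbf{(A1)} and \textbf{(A3)}. If $S^h_0\to x\in\oD$ as $h\to0$, then the law
of $(S^h_{\lfloor t/h^\alpha\rfloor})_{t\ge0}$ converges to $\P_x$ in the
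Skorokhod topology.
\end{thm}

These theorems answer the two questions of \cite{BCGJ} recalled above, for
isotropic stable processes in bounded $C^1$ sets. To our knowledge, uniqueness
for the martingale problem is new even for the censored and the nonlocal
Neumann kernels, where a reflected process was known to exist.

The proofs proceed in four steps.

The first step is to compute $L$ on powers of a regularized distance to the
boundary (Lemma \ref{l:barrier}). Such barriers are a basic tool in
\cite{BBC,KSV}; here the power varies along the boundary. They give a maximum
principle, and they show that $\delta^{\gamma-\alpha}$ is integrable along
every solution of the martingale problem when $\gamma>p$.

The second step is the heart of the paper. It is a Liouville theorem for the
half-space operators that arise by zooming in at a boundary point (Theorem
\ref{t:liouville}). No energy estimate is available, and the proof uses only
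the maximum principle and interior estimates. It exploits the fact that
$x_d^\gamma$ is almost harmonic when $\gamma$ is slightly larger than $p$.

In the third step we restart the process whenever it comes within distance
$\eps$ of the boundary. A blow-up argument gives a H\"older estimate of order
$\gamma>p$ for the restarted resolvent, uniformly in $\eps$. Deducing boundary
regularity from a Liouville theorem is a method we take from \cite{ROS16}. For
the symmetric regional and Neumann operators, where $p=(\alpha-1)_+$, much finer
regularity results are known \cite{AFR,FR,DRVW}. That H\"older continuity of
order greater than $\alpha-1$ yields uniqueness for the censored equation was
observed in \cite{BCGJ}.

In the last step the two uses of $\gamma$ meet. A solution of class $C^\gamma$
can be smoothed with an error of order $\delta^{\gamma-\alpha}$, and this error
is integrable by the first step. Resolvents are therefore legitimate test
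functions, and uniqueness follows.

Let us comment on the assumptions. Condition \textbf{(A1)} replaces the scaling
and horizontal translation invariance assumed in \cite{KSV}. It asks for these
properties only in the limit at each boundary point, in the weak topology and
without any rate. Condition \textbf{(A2)} excludes the kernels of \cite{BK},
which make macroscopic jumps at rate $\delta^{-\alpha}$. We make no claim about
merely measurable rules or about domains with corners.

\smallskip
\textbf{Notation.} The letters $c,C$ denote positive constants that may change
from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We write
$a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$ and $a_+=a\vee0$. We put
$H=\{x=(\widetilde x,x_d):x_d>0\}$ and $e_d=(\widetilde0,1)$. We fix a smooth
radial probability density $\eta$ supported in $B(0,1)$, and put
$\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$. From Section \ref{s:prelim} on,
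\textbf{(A1)}--\textbf{(A3)} are in force, except in Proposition
\ref{p:sharp}.

\section{Return kernels}\label{s:kernels}

This section provides examples. It is not needed in the proofs of the main
results. We use the classical identity
\begin{equation}\label{e:psi0}
\psi^0(s):=\Da(x_d)_+^s\,(e_d)
=\tfrac1\pi\,\Gamma(1+s)\Gamma(\alpha-s)\sin\big(\pi(s-\tfrac\alpha2)\big),
\qquad 0<s<\alpha .
\end{equation}

\begin{prop}\label{p:universal}
Let $R$ satisfy \eqref{e:R}, and let the kernel \eqref{e:q} satisfy
\textbf{(A1)}. Then \textbf{(A2)} holds. If $\sigma>\alpha/2$, then
\textbf{(A3)} holds and $p\le\alpha/2$.
\end{prop}
\begin{proof}
By \eqref{e:R}, $\int|w|^\sigma\nu_x(dw)\le\Lambda\int_{|w|\ge1}|w|^\sigma
j(w)\,dw$. The total mass of $\nu_Q$ equals $\int_{1+w\cdot n<0}j(w)\,dw$.
Hence
\begin{equation}\label{e:psi1}
\psi_Q(s)=\psi^0(s)+\int(1+w\cdot n)^s\nu_Q(dw)\ge\psi^0(s),
\end{equation}
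and $\psi^0>0$ on $(\alpha/2,\alpha)$.
\end{proof}

Most rules do not depend on the starting point of the jump.

\begin{prop}\label{p:z}
Let $R(x,z;dy)=R(z;dy)$, and let $m_z$ be the law of $(y-z)/\delta(z)$ under
$R(z;dy)$. Suppose that $\sup_z\int|w|^\sigma m_z(dw)<\infty$, and that $m_z$
has a weak limit $m_Q$ as $z\to Q$, for every $Q\in\partial D$. Then
\eqref{e:R} and \textbf{(A1)} hold. If $\xi$ denotes $w\cdot n(Q)-1$ under
$m_Q(dw)$, then
\begin{equation}\label{e:formula}
\psi_Q(s)=\tfrac1\pi\,\Gamma(1+s)\Gamma(\alpha-s)
\Big[\sin\big(\tfrac{\pi\alpha}2\big)\,\E\xi^s-\sin\big(\pi(\tfrac\alpha2-s)\big)\Big].
\end{equation}
\end{prop}
\begin{proof}
Since $\delta(z)\le|z-x|$, \eqref{e:R} holds. The map $x\mapsto q(x,\cdot)$ is
continuous on $D$ in total variation. For bounded continuous $f$, with
$z=x+\delta(x)\zeta$,
$$
\int f\,d\nu_x=\int_{|\zeta|\ge1}\1_{\{z\notin\oD\}}\,j(\zeta)
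\int f\Big(\zeta+\frac{\delta(z)}{\delta(x)}w\Big)m_z(dw)\,d\zeta .
$$
As $x\to Q$, for a.e.\ $\zeta$ the indicator tends to $\1_{\{1+\zeta\cdot n<0\}}$
and $\delta(z)/\delta(x)\to|1+\zeta\cdot n|$. By dominated convergence $\nu_x$
has a limit at every boundary point, which gives \textbf{(A1)}. The integral in
\eqref{e:psi1} equals
$\mathcal A(1,\alpha)\,\E\xi^s\int_0^\infty t^s(1+t)^{-1-\alpha}dt$, where
$\mathcal A(1,\alpha)=\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha/2)$. This gives
\eqref{e:formula}.
\end{proof}

\begin{example}
(a) \emph{Censoring.} Here $y=x$, and $L$ is the regional fractional Laplacian.
Propositions \ref{p:universal} applies with any
$\sigma\in(\alpha/2,1\wedge\alpha)$, and $p=(\alpha-1)_+$ by
\cite[Section 5]{BBC}.

(b) \emph{Deterministic rules.} Let $y=P(z)$ for a Borel map $P$ such that
$(P(z)-z)/\delta(z)$ has a limit $v(Q)$ as $z\to Q$, for each $Q\in\partial D$.
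Both propositions apply, with $\xi=v\cdot n-1$. Projection onto a nearest
boundary point has $v=n$, and oblique projection along a continuous field has
$v\cdot n=1$. In both cases $p=\alpha/2$. Mirror reflection in a nearest
boundary point has $v=2n$ and $p=(\alpha-1)_+$. Far from $\partial D$, where
several reflections might be needed, $P$ may be defined in any way.

(c) \emph{The kernels of \cite{KSV}.} Let $\Psi$ be positive and continuous,
with $\Psi(t)\le Ct^\beta$ for $t\ge1$, where $0\le\beta<1\wedge\alpha$. Let
$R(z;dy)$ be the normalization of
$$
\delta(z)^\alpha\,\Psi\Big(\frac{|y-z|^2}{\delta(y)\delta(z)}\Big)
|y-z|^{-d-\alpha}\,\1_D(y)\,dy .
$$
The choice $\Psi=1$ gives the nonlocal Neumann condition of \cite{DROV}. For
$r\ge\delta(z)$ we have $\int_{D\cap B(z,2r)}\delta^{-\beta}\le Cr^{d-\beta}$.
So the displayed measure gives mass at most $C(r/\delta(z))^{\beta-\alpha}$ to
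$\{r\le|y-z|<2r\}$. The same bound with a larger $\beta$ gives uniform
integrability of the rescaled densities. Hence Proposition \ref{p:z} applies
with any $\sigma\in((\alpha-1)_+,1\wedge(\alpha-\beta))$. The density of $\xi$
has the form $(1+t)^{-1-\alpha}G((1+t)^2/t)$, so
$\E\xi^s=\E\xi^{\alpha-1-s}$. Thus $\psi_Q$, which extends to a strictly convex
function on $(\beta-1,\alpha-\beta)$, is symmetric about $(\alpha-1)/2$ and
vanishes at $0$. It follows that \textbf{(A3)} holds and $p=(\alpha-1)_+$, in
agreement with \cite{KSV}.
\end{example}

\section{Preliminaries}\label{s:prelim}

\subsection{The boundary exponent}
The function $\psi_Q(s)$ is jointly continuous on $\partial D\times(0,\sigma)$.
For fixed $Q$ it is strictly convex and continuous on $(0,\sigma]$, and
$\psi_Q(0+)\le0$. Hence $\psi_Q<0$ on $(0,p(Q))$, $\psi_Q>0$ on
$(p(Q),\sigma]$, and $\psi_Q(p(Q)+)=0$. It follows that $p$ is continuous and
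$\max p<\sigma$. We fix once and for all
\begin{equation}\label{e:theta}
\theta\in(\max p,\sigma),\qquad c_0:=\min_{Q}\psi_Q(\theta)>0 .
\end{equation}
By convexity,
\begin{equation}\label{e:small}
0<\psi_Q(s)\le C(s-p(Q)),\qquad p(Q)<s\le\theta,\ Q\in\partial D .
\end{equation}
Since $p$ is continuous, there are admissible $\gamma$ with $\gamma-p$ as small
as we wish on $\partial D$.

We use two elementary facts repeatedly. If $\gamma$ is an exponent function,
then $r^{\gamma(x)}\asymp r^{\gamma(y)}$ for $x,y\in\oD$ with $|x-y|\le Cr$ and
$r\le C$. Also, by \textbf{(A1)} and \textbf{(A2)}, for $0\le s\le\sigma$ and
$x\in D$,
\begin{equation}\label{e:tail}
\int(\delta(x)+|y-x|)^s\Big(q(x,dy)+\1_{\{|y-x|\ge\delta(x)/2\}}j(y-x)\,dy\Big)
\le C\delta(x)^{s-\alpha}.
\end{equation}

\subsection{Interior estimates}
Let $u\in C(\oD)$, and let $\bar u$ be any bounded Borel extension of $u$ to
$\R^d$. We define
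\begin{equation}\label{e:split}
Lu:=\Da\bar u+\mathcal K\bar u,\qquad
\mathcal K\bar u(x):=\int(\bar u(y)-\bar u(x))\big(q(x,dy)-\1_{D^c}(y)j(y-x)\,dy\big).
\end{equation}
The first term is a distribution on $D$ and the second is a continuous function
on $D$. The sum does not depend on the extension, and it agrees with
\eqref{e:L} for smooth $u$. When we write $Lu=g$ in an open set, $g$ is always
continuous there. By \eqref{e:tail},
\begin{equation}\label{e:Lf}
|Lf|\le C_f\,\delta^{\sigma-\alpha},\qquad f\in C_c^\infty(\R^d).
\end{equation}
The next lemma collects standard facts.

\begin{lemma}\label{l:int}
Let $B=B(0,1)$, let $V\subset B$ be open, and let $w$ be a Borel function on
$\R^d$ that is continuous in $B$. Suppose that $\Da w=g$ in $V$ in the sense of
distributions, and that
$$
N:=\sup_B|w|+\sup_V|g|+\int|w(y)|(1+|y|)^{-d-\alpha}dy<\infty .
$$
{\rm(a)} If $V=B$, then $\|w\|_{C^\sigma(B(0,1/2))}\le CN$.

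\noindent{\rm(b)} If $g$ is continuous and $w$ has a local maximum at $x\in V$,
then $g(x)\le\int(w(y)-w(x))j(y-x)\,dy$.

\noindent{\rm(c)} Let $V=B\cap\Omega$ with $\Omega$ a Lipschitz open set, let
$N\le1$, and let $w|_{B\setminus V}$ have modulus of continuity $\omega$. Then
$w$ has a modulus of continuity on $B(0,1/2)$ that depends only on $d$,
$\alpha$, $\omega$ and the characteristics of $\Omega$.
\end{lemma}
\begin{proof}
For (a), apply the interior estimate of \cite[Section 2]{ROS14} to
mollifications of $w$.

For (b), subtract $\epsilon|y-x|^2/(1+|y-x|^2)$ from $w$ to make the maximum
strict. The mollifications of the new function attain their maxima over a fixed
ball around $x$ at points $x_k\to x$. Evaluate $\Da$ at $x_k$ and drop the
non-positive contribution of $B(x_k,r)$. Then let $k\to\infty$, $r\to0$ and
$\epsilon\to0$, in this order.

For (c), let $z\in\partial V\cap B(0,3/4)$ and $r<1/8$, and let $\tau$ be the
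exit time of $X$ from $V\cap B(z,r)$. In that set $|\Da(w\1_B)|\le C$, so
$|w(x)-\E_x(w\1_B)(X_\tau)|\le C\E_x\tau\le Cr^\alpha$. Moreover
$\P_x(X_\tau\notin B(z,r))\le C(|x-z|/r)^c$, see \cite[Lemma 3]{Bog}. Hence
$|w(x)-w(z)|\le\omega(r)+C(|x-z|/r)^c+Cr^\alpha$. Take $r=|x-z|^{1/2}$ and
combine this bound with the rescaled form of (a).
\end{proof}

Part (b) gives the following maximum principle. If $Lu$ is continuous near
$x\in D$, and $u$ attains its maximum over $\oD$ at $x$, then
\begin{equation}\label{e:touch}
Lu(x)\le-\int_D(u(x)-u(y))j(y-x)\,dy\le0 .
\end{equation}

\subsection{Barriers}
Let $\widetilde\delta\asymp\delta$ be the regularized distance of
\cite[Chapter VI]{St}. For a small constant $c$, put
$\rho(x)=\int\delta(x+c\widetilde\delta(x)y)\eta(y)\,dy$ for $x\in D$, and
$\rho=0$ off $D$. Then $\rho$ is Lipschitz on $\R^d$ and smooth in $D$, with
$\rho\asymp\delta$ and $|\nabla^m\rho|\le C_m\delta^{1-m}$ there. Let
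$Q_k\in\partial D$, $Q_k\to Q$ and $r_k\to0$. Since $D$ is $C^1$ and $\eta$ is
radial,
\begin{equation}\label{e:flat}
r_k^{-1}\rho(Q_k+r_kx)\to(x\cdot n(Q))_+\quad\text{locally uniformly in }\R^d .
\end{equation}
By the derivative bounds, the convergence also holds in $C^2_{\rm loc}$ of
$\{x\cdot n(Q)>0\}$.

\begin{lemma}\label{l:barrier}
Let $\gamma$ be an exponent function and $F=\rho^\gamma$. Then
$F\in C^\gamma(\oD)$, $\|LF\|_\gamma<\infty$, and
$$
\lim_{D\ni x\to Q}\delta(x)^{\alpha-\gamma(x)}LF(x)=\psi_Q(\gamma(Q)),
\qquad Q\in\partial D .
$$
Consequently, if $\gamma$ is admissible, there are $c_1,C_1>0$ such that
\begin{equation}\label{e:barrier}
LF\ge c_1\delta^{\gamma-\alpha}-C_1\quad\text{in }D .
\end{equation}
\end{lemma}
\begin{proof}
We have $|\nabla F|\le C\delta^{\gamma-1}$ and
$F(y)\le C(\delta(x)+|y-x|)^{\gamma(x)}$ for $x,y\in\oD$. These two bounds give
$F\in C^\gamma(\oD)$.

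Let $x_k\to Q$, $\delta_k=\delta(x_k)$ and
$F_k(w)=\delta_k^{-\gamma(x_k)}F(x_k+\delta_kw)$. By \eqref{e:flat}, and since
$\delta_k\log\delta_k\to0$, we have $F_k\to(1+w\cdot n)_+^{\gamma(Q)}$ locally
uniformly and in $C^2(B(0,1/2))$. Also $F_k(w)\le C(1+|w|)^{\sup\gamma}$. Now
$$
\delta_k^{\alpha-\gamma(x_k)}LF(x_k)=\text{p.v.}\int_{(D-x_k)/\delta_k}
(F_k(w)-F_k(0))j(w)\,dw+\int(F_k(w)-F_k(0))\nu_{x_k}(dw).
$$
The first integral converges by dominated convergence. The second converges by
\textbf{(A1)}, since \textbf{(A2)} and $\sup\gamma<\sigma$ give uniform
integrability. The other claims follow because $\partial D$ is compact and $LF$
is continuous in $D$.
\end{proof}

\begin{lemma}\label{l:mp}
Let $\gamma$ be admissible, $u\in C^\gamma(\oD)$ and $Lu\in C(D)$.

\noindent{\rm(a)} If $\lambda>0$ and $\lambda u-Lu\le0$ in $D$, then $u\le0$.

\noindent{\rm(b)} If $Lu=0$ in $D$, then $u$ is constant.
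\end{lemma}
\begin{proof}
Take an admissible $\gamma'<\gamma$ and let $F=\rho^{\gamma'}$. For
$\epsilon>0$, the function $u+\epsilon F$ has no maximum at a point
$Q\in\partial D$. Indeed, from $Q$ to $Q+tn(Q)$ it increases by at least
$c\epsilon t^{\gamma'(Q)}-Ct^{\gamma(Q)}$, which is positive for small $t$.

(a) By \eqref{e:barrier}, $w=u+\epsilon(F-\|F\|_\infty-C_1/\lambda)$ satisfies
$\lambda w-Lw\le0$. Its maximum is attained in $D$, so $w\le0$ by
\eqref{e:touch}. Let $\epsilon\to0$.

(b) Choose $r_0$ with $LF>0$ on $\{0<\delta<r_0\}$. If $u$ is not constant, then
by \eqref{e:touch} its maximum is not attained in $D$. So, for small $\epsilon$,
the maximum of $u+\epsilon F$ is attained in $\{0<\delta<r_0\}$. This
contradicts \eqref{e:touch}.
\end{proof}

\subsection{Approximation by smooth functions}

\begin{lemma}\label{l:approx}
Let $\gamma$ be an exponent function, $u\in C^\gamma(\oD)$, $Lu\in C(D)$ and
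$\|Lu\|_\gamma<\infty$. Then there are $f_\eps\in C_c^\infty(\R^d)$ such that,
as $\eps\to0$, $f_\eps\to u$ uniformly on $\oD$, $Lf_\eps\to Lu$ pointwise in
$D$, and $\|Lf_\eps\|_\gamma$ stays bounded.
\end{lemma}
\begin{proof}
Compose $u$ with a Borel nearest point projection onto $\oD$, and multiply by a
cutoff function equal to $1$ near $\oD$. This gives an extension with
$|\bar u(y)-u(x)|\le C|y-x|^{\gamma(x)}$ for $x\in\oD$ and $y\in\R^d$. Put
$f_\eps=\bar u*\eta_\eps$, and let $x\in\oD$. Then
$|f_\eps(y)-u(x)|\le C(\eps+|y-x|)^{\gamma(x)}$ for all $y$, and
$|\nabla^mf_\eps|\le C\eps^{\gamma(x)-m}$ on $B(x,\eps)$ for $m=1,2$. Hence
$$
|f_\eps(y)-f_\eps(x)|\le C|y-x|^{\gamma(x)},\qquad
|\Da f_\eps(x)|\le C\eps^{\gamma(x)-\alpha}.
$$
By \eqref{e:tail}, $\|\mathcal Kf_\eps\|_\gamma$ and
$\|\mathcal K\bar u\|_\gamma$ are bounded. Also
$\mathcal Kf_\eps\to\mathcal K\bar u$ pointwise in $D$.

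If $\delta(x)\le2\eps$, the last display gives
$|\Da f_\eps(x)|\le C\delta(x)^{\gamma(x)-\alpha}$. If $\delta(x)>2\eps$, then
$\Da f_\eps(x)=(Lu-\mathcal K\bar u)*\eta_\eps(x)$. This obeys the same bound,
and it converges to $(Lu-\mathcal K\bar u)(x)$.
\end{proof}

\section{A Liouville theorem in the half-space}\label{s:liouville}

Let $\nu$ be a measure on $\{w_d\ge-1\}$ with
$\int(1+|w|^\sigma)\,\nu(dw)\le\Lambda_0$. For $x\in H$, put
$$
L^\nu v(x)=\text{p.v.}\int_H(v(y)-v(x))j(y-x)\,dy
+x_d^{-\alpha}\int(v(x+x_dw)-v(x))\,\nu(dw).
$$
We interpret this as in \eqref{e:split} for continuous $v$ with
$|v(x)|\le C(1+|x|)^\sigma$. The bounds \eqref{e:tail} and \eqref{e:touch} hold
for $L^\nu$ as well. Let $\psi$ be given by \eqref{e:psi}, with $e_d$ and $\nu$
in place of $n$ and $\nu_Q$. Then $L^\nu x_d^s=\psi(s)x_d^{s-\alpha}$. We assume
that $\psi(\theta)\ge c_0$.

\begin{thm}\label{t:liouville}
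There is $\eps_0=\eps_0(d,\alpha,\sigma,\theta,\Lambda_0,c_0)>0$ with the
following property. Let $\gamma\in(0,\theta)$ satisfy $0<\psi(\gamma)\le\eps_0$,
and let $a\ge0$. Let $v$ be a uniformly continuous function on $\oH$ such that
\begin{align}
&|v(x)-v(y)|\le A\,(a\vee|x-y|)^\gamma\quad\text{on $\oH$, for some }A,
\label{e:l1}\\
&L^\nu v=0\quad\text{in }\{x_d>a\},\label{e:l2}\\
&v(x)=\int v\big((\widetilde x,4a)+ay\big)\eta(y)\,dy\quad\text{for }0\le x_d\le a.
\label{e:l3}
\end{align}
Then $v$ is constant.
\end{thm}

For $a=0$, condition \eqref{e:l3} is void, and the boundary condition is
contained in \eqref{e:l1}.

\begin{proof}
Fix $\gamma'\in(0,\gamma)$ with $\psi(\gamma')>0$. We identify a function of
$t\ge0$ with the function of $x_d$ that it defines on $\oH$.

\smallskip
\emph{Step 1: $v$ depends only on $x_d$.}
Fix $z\in\partial H$ and let $w=v(\cdot+z)-v$. This function is bounded by
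\eqref{e:l1}, and it satisfies \eqref{e:l2} and \eqref{e:l3}. Apply Lemma
\ref{l:int}(a) to $(v-v(x))\1_H$ in the ball $B(x,x_d/2)$. By \eqref{e:l1} and
\eqref{e:tail},
\begin{equation}\label{e:wdecay}
|w(x)|\le CA|z|^\sigma x_d^{\gamma-\sigma},\qquad x_d>4(a+|z|).
\end{equation}
Suppose that $M:=\sup w>0$. We derive a contradiction.

Any sequence of horizontal translates of $v$, normalized to vanish at $0$, has
a locally uniformly convergent subsequence. The limit again satisfies
\eqref{e:l1}--\eqref{e:l3}. By \eqref{e:wdecay}, a maximizing sequence for $w$
has bounded heights. Suppose that these heights converge to $t^*$. After
translating and passing to the limit, we obtain a function $w^*\le M$ that
satisfies \eqref{e:l2}, \eqref{e:l3} and \eqref{e:wdecay}, with
$w^*(t^*e_d)=M$. If $t^*>a$, then \eqref{e:touch} gives $w^*\equiv M$, which
contradicts \eqref{e:wdecay}. If $a>0$ and $t^*\le a$, then \eqref{e:l3} shows
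that $w^*=M$ at a point of height at least $3a$, and we reach the same
contradiction. Therefore
\begin{equation}\label{e:atbdry}
a=0,\qquad \sup_{\partial H}w=M,\qquad \sup_{x_d\ge t}w<M\quad\text{for all }t>0.
\end{equation}

Let $\varphi_0(t)=t^{\gamma'}\wedge1$. By \eqref{e:tail},
$L^\nu\varphi_0(t)\ge\psi(\gamma')t^{\gamma'-\alpha}-Ct^{\sigma-\alpha}$ for
$t\le1/2$. Hence $L^\nu\varphi_0>0$ on some interval $(0,t_0]$ with $t_0\le1/2$.
By \eqref{e:atbdry} we can choose $\epsilon>0$ with
$\sup_{x_d\ge t_0}(w+\epsilon\varphi_0)<M$. On the other hand, by \eqref{e:l1},
$$
\sup(w+\epsilon\varphi_0)\ge\sup_{0<t<1}\big(M-2At^\gamma+\epsilon t^{\gamma'}\big)>M .
$$
So the heights of a maximizing sequence for $w+\epsilon\varphi_0$ accumulate at
a point $t^*\in(0,t_0]$. Translating as before, we find $w^*$ with
$L^\nu w^*=0$ such that $w^*+\epsilon\varphi_0$ has a global maximum at
$t^*e_d$. Then \eqref{e:touch} gives $L^\nu\varphi_0(t^*)\le0$, a contradiction.

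Thus $w\le0$ for every $z\in\partial H$, which proves Step 1.

\smallskip
\emph{Step 2: normalization.}
We now write $v=v(t)$ and assume that $v(0)=0$ and $v\not\equiv0$. By
\eqref{e:l3}, $v=0$ on $[0,a]$. Hence $S:=\sup_{t>0}|v(t)|/t^\gamma$ is finite
and positive. Take $t_k$ with $|v(t_k)|/t_k^\gamma\to S$. If $a>0$ and $(t_k)$
is bounded, then $S$ is attained at a point larger than $a$. Otherwise
$a/t_k\to0$ along a subsequence. By Lemma \ref{l:int}(a), a further subsequence
of $t_k^{-\gamma}v(t_k\,\cdot)$ then converges locally uniformly on $[0,\infty)$
to a solution of \eqref{e:l2} with $a=0$. In either case, after rescaling and
dividing by $\pm S$, we have a continuous $v$ that satisfies \eqref{e:l2} and
\eqref{e:l3}, and
\begin{equation}\label{e:norm}
|v(t)|\le t^\gamma,\qquad v(1)=1,\qquad a<1,\qquad v=0\ \text{ on }[0,a].
\end{equation}
Only these properties are used below.

\smallskip
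\emph{Step 3: a subsolution.}
For $K\ge2$, let $\varphi$ be a continuous function with $\varphi(t)=t^\theta$
on $[0,K]$, $\varphi(t)=-4t^\theta$ on $[2K,\infty)$, and
$-4t^\theta\le\varphi(t)\le t^\theta$ in between. For $t>K$ we have
$t^\theta\le K^{\theta-\sigma}t^\sigma$. So \eqref{e:tail} gives, for $0<t\le1$,
$$
L^\nu\varphi(t)\ge c_0t^{\theta-\alpha}-CK^{\theta-\sigma}t^{\sigma-\alpha}
\ge(c_0-CK^{\theta-\sigma})\,t^{\theta-\alpha}.
$$
Fix $K$, depending only on $d,\alpha,\sigma,\theta,\Lambda_0,c_0$, so that the
right side is positive. Put
$$
\Phi(t)=\tfrac13(2K)^{\gamma-\theta}\varphi(t)+\tfrac1{12}t^{\gamma'}.
$$
Then $L^\nu\Phi>0$ on $(0,1]$, and $\Phi$ is strictly increasing on $[0,K]$.

\smallskip
\emph{Step 4: $v$ is close to $t^\gamma$.}
By \eqref{e:norm}, $v-x_d^\gamma$ attains its maximum $0$ at $e_d$. Hence
\eqref{e:touch} gives
$$
\int_H\big(y_d^\gamma-v(y_d)\big)j(y-e_d)\,dy\le\psi(\gamma)\le\eps_0 ,
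$$
and so $\int_0^{4K}(t^\gamma-v(t))\,dt\le C\eps_0$. The integrand is
non-negative, and it is at least $t$ on $[0,a]$. Thus $a\le1/8$ if $\eps_0$ is
small. Lemma \ref{l:int}(a) then bounds the $C^\sigma$ norm of $t^\gamma-v$ on
$[1,2K]$. This bound does not depend on $\gamma$, because
$t^\gamma\le1+t^\theta$. Taking $\eps_0$ smaller, we obtain $t^\gamma-v\le1/2$
on $[1,2K]$. In particular
\begin{equation}\label{e:half}
v(t)\ge\tfrac12t^\gamma,\qquad 1\le t\le2K .
\end{equation}
This fixes $\eps_0$.

\smallskip
\emph{Step 5: conclusion.}
By \eqref{e:half}, $v-\Phi\ge(\frac12-\frac13-\frac1{12})t^\gamma>0$ on
$[1,2K]$. By \eqref{e:norm}, $v-\Phi\ge(-1+\frac43-\frac1{12})t^\gamma>0$ on
$[2K,\infty)$. Since $v-\Phi$ vanishes at $0$, it attains its global minimum at
some $t^*\in[0,1)$. We claim that $t^*>a$.

If $a=0$, this holds because
$v-\Phi\le t^\gamma-\frac1{12}t^{\gamma'}<0$ for small $t>0$. If $a>0$, then
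$v-\Phi\ge-\Phi(a)$ on $[0,a]$. But by \eqref{e:l3}, and since $5a<K$,
$$
\int(v-\Phi)(4a+ay_d)\,\eta(y)\,dy\le v(0)-\Phi(3a)<-\Phi(a).
$$
So the minimum is not attained in $[0,a]$, and the claim holds.

Now apply \eqref{e:touch} to $\Phi-v$ at $t^*e_d$. It gives
$L^\nu\Phi(t^*)\le0$, which contradicts Step 3.
\end{proof}

\section{Boundary regularity}\label{s:reg}

Let $\eps_0$ be the constant of Theorem \ref{t:liouville} for
$\Lambda_0=\sup_x\int(1+|w|^\sigma)\nu_x(dw)$. By \eqref{e:small} we can choose
$\kappa_0>0$ such that $\max p+\kappa_0<\theta$, and
$0<\psi_Q(s)\le\eps_0$ whenever $p(Q)<s\le p(Q)+\kappa_0$. In this section we
fix $\lambda>0$ and an admissible $\gamma$ with $\gamma\le p+\kappa_0$ on
$\partial D$. The function $g$ is continuous in $D$, with $\|g\|_\gamma<\infty$.

\subsection{The restarted problem}
Let $b$ be a continuous vector field on $\oD$ with $b=n$ on $\partial D$. Put
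$D_\eps=\{\rho>\eps\}$ and $\Gamma_\eps=\oD\setminus D_\eps$. For
$x\in\Gamma_\eps$, define
$$
\Pi_\eps u(x)=\int u\big(x+(4\eps-\rho(x))b(x)+\eps y\big)\eta(y)\,dy .
$$
From now on $\eps$ is small. By \eqref{e:flat}, the points at which $u$ is
evaluated here lie in $D_{2\eps}$. Also $|\nabla\rho|\ge1/2$ and
$|\nabla^2\rho|\le C/\eps$ near $\partial D_\eps$. So the sets $\eps^{-1}D_\eps$
are Lipschitz, with characteristics independent of $\eps$. We look for
$u\in C(\oD)$ such that
\begin{equation}\label{e:restart}
\lambda u-Lu=g\ \text{ in }D_\eps,\qquad u=\Pi_\eps u\ \text{ on }\Gamma_\eps .
\end{equation}

\begin{lemma}\label{l:restart}
Problem \eqref{e:restart} has a unique solution $u$. If $g\ge0$, then $u\ge0$.
Moreover
\begin{equation}\label{e:sup}
\|u\|_\infty\le C(1+\lambda^{-1})\|g\|_\gamma ,
\end{equation}
with $C$ independent of $\eps$, $\lambda$ and $g$.
\end{lemma}
\begin{proof}
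Suppose that $w\in C(\oD)$ satisfies $\lambda w-Lw\le0$ in $D_\eps$ and
$w\le\Pi_\eps w$ on $\Gamma_\eps$. The second condition shows that the maximum
of $w$ is attained in $D_\eps$. Then $w\le0$ by \eqref{e:touch}. This comparison
principle gives uniqueness and positivity.

Let $F=\rho^\gamma$ and $W=\|F\|_\infty+C_1/\lambda-F$. By \eqref{e:barrier},
$\lambda W-LW\ge c_1\delta^{\gamma-\alpha}$. For $x\in\Gamma_\eps$,
$$
\Pi_\eps F(x)\ge(1-o(1))(2\eps)^{\gamma(x)}\ge\eps^{\gamma(x)}\ge F(x),
$$
so $W\ge\Pi_\eps W$. By comparison, $|u|\le c_1^{-1}\|g\|_\gamma W$. This is
\eqref{e:sup}.

For existence, let $\tau$ be the exit time of the stable process $X$ from
$D_\eps$, and let $Gg(x)=\E_x\int_0^\tau g(X_t)\,dt$. For $w\in C(\oD)$ and
$x\in\oD$, put
$$
\mathcal Sw(x)=\E_x\big[(\1_{\Gamma_\eps}\Pi_\eps w)(X_\tau)\big]
-G\big(\lambda w-\mathcal K(w\1_{\oD})\big)(x).
$$
Then $\mathcal Sw=\Pi_\eps w$ on $\Gamma_\eps$. Since $D_\eps$ is Lipschitz,
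$\mathcal Sw$ and $Gg$ are continuous on $\oD$. Problem \eqref{e:restart} is
equivalent to $u-\mathcal Su=Gg$. For $\|w\|_\infty\le1$, the functions
$\Pi_\eps w$ are equicontinuous, and the functions $\mathcal K(w\1_{\oD})$ are
uniformly bounded on $D_\eps$. By Lemma \ref{l:int}(a) and (c), $\mathcal S$ is
a compact operator on $C(\oD)$. By uniqueness and the Fredholm alternative,
$I-\mathcal S$ is invertible.
\end{proof}

\subsection{The uniform estimate}
For the solution $u$ of \eqref{e:restart}, define
$$
[u]_\eps:=\sup_{Q\in\partial D,\ r\ge\eps}r^{-\gamma(Q)}\osc_{B(Q,r)\cap\oD}u<\infty,
\qquad M:=[u]_\eps+\|g\|_\gamma .
$$

\begin{lemma}\label{l:modulus}
There are a constant $C$ and a modulus of continuity $\omega$, both independent
of $\eps$ and $g$, such that for $x,y\in\oD$,
\begin{align}
|u(x)-u(y)|&\le CM(\eps\vee|x-y|)^{\gamma(x)},\label{e:m1}\\
|u(x)-u(y)|&\le M\eps^{\gamma(x)}\omega(|x-y|/\eps)\qquad\text{if }|x-y|\le\eps .
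\label{e:m2}
\end{align}
\end{lemma}
\begin{proof}
Fix $x$, and put $r=\eps\vee\delta(x)$ and $w=(u-u(x))\1_{\oD}$. Using balls
centered at a boundary point nearest to $x$, we get
\begin{equation}\label{e:m3}
|w(y)|\le CM(r+|y-x|)^{\gamma(x)},\qquad y\in\R^d .
\end{equation}
In $D_\eps$ we have $\Da w=\lambda u-g-\mathcal Kw$. By \eqref{e:m3},
\eqref{e:tail} and \eqref{e:sup},
\begin{equation}\label{e:m4}
|\Da w|\le CMr^{\gamma(x)-\alpha}\quad\text{in }D_\eps\cap B(x,r/2).
\end{equation}
Here we used that $\delta\asymp r$ on this set.

Choose $C_2\ge4$ so that $B(x,\delta(x)/2)\subset D_\eps$ whenever
$\delta(x)\ge C_2\eps$. Suppose first that $\delta(x)\ge C_2\eps$. Lemma
\ref{l:int}(a) gives $|w(y)|\le CMr^{\gamma(x)}(|y-x|/r)^\sigma$ for
$|y-x|<r/4$. Since $\gamma<\sigma$, this and \eqref{e:m3} imply \eqref{e:m1} and
\eqref{e:m2}.

Now let $\delta(x)<C_2\eps$. Then \eqref{e:m1} follows from \eqref{e:m3}. Let
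$\omega_b$ be a modulus of continuity of $b$. Since $u=\Pi_\eps u$ on
$\Gamma_\eps$ and $\eta$ is smooth, \eqref{e:m3} gives
$$
|u(y)-u(y')|\le CM\eps^{\gamma(x)}\Big(\frac{|y-y'|}\eps+\omega_b(|y-y'|)\Big),
\qquad y,y'\in\Gamma_\eps\cap B(x,\eps).
$$
Fix a small $c$. If $\rho(x)\le\eps/2$, then
$B(x,c\eps)\cap\oD\subset\Gamma_\eps$, and \eqref{e:m2} follows. Otherwise
$B(x,c\eps)\subset D$, and \eqref{e:m2} follows from \eqref{e:m3}, \eqref{e:m4}
and Lemma \ref{l:int}(c), rescaled to this ball.
\end{proof}

\begin{prop}\label{p:uniform}
There are $C$ and $\eps_1>0$ such that $[u]_\eps\le C\|g\|_\gamma$ for all
$\eps\le\eps_1$ and all $g$.
\end{prop}
\begin{proof}
If not, there are $\eps_k\to0$ and solutions $u_k$, with data $g_k$, such that
$[u_k]_{\eps_k}=1$ and $\|g_k\|_\gamma\to0$. Choose $Q_k\in\partial D$ and
$r_k\ge\eps_k$ with
$\osc_{B(Q_k,r_k)\cap\oD}u_k\ge\frac12r_k^{\gamma(Q_k)}$. By \eqref{e:sup},
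$\|u_k\|_\infty\to0$, and therefore $r_k\to0$. We may assume that $Q_k\to Q$,
$\eps_k/r_k\to a\in[0,1]$ and $n(Q)=e_d$. On $E_k=(\oD-Q_k)/r_k$, define
$$
v_k(x)=r_k^{-\gamma(Q_k)}\big(u_k(Q_k+r_kx)-u_k(Q_k)\big).
$$
Since $[u_k]_{\eps_k}=1$,
\begin{equation}\label{e:growth}
|v_k(x)|\le(1+|x|)^{\gamma(Q_k)}\le(1+|x|)^\theta .
\end{equation}
The sets $E_k$ converge locally to $\oH$, and
$r_k^{\gamma(Q_k+r_kx)-\gamma(Q_k)}\to1$ locally uniformly in $x$. We now apply
the Arzel\`a--Ascoli argument, using \eqref{e:m1} if $a=0$ and \eqref{e:m2} if
$a>0$. It yields a subsequence and a uniformly continuous $v$ on $\oH$ such that
$v_k(x_k)\to v(x)$ whenever $E_k\ni x_k\to x$. By the choice of $Q_k$ and $r_k$,
$v$ is not constant. By \eqref{e:m1}, it satisfies \eqref{e:l1} with the
exponent $\gamma(Q)$.

Suppose $a>0$. By \eqref{e:flat}, every $x\in\oH$ with $x_d<a$ is a limit of
points of $(\Gamma_{\eps_k}-Q_k)/r_k$. Passing to the limit in
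$u_k=\Pi_{\eps_k}u_k$ gives \eqref{e:l3} for $x_d<a$, and by continuity for
$x_d=a$.

Finally we check \eqref{e:l2} with $\nu=\nu_Q$. Put $x^k=Q_k+r_kx$ and
$d_k(x)=\delta(x^k)/r_k$. On any relatively compact open subset of $\{x_d>a\}$,
for large $k$, the equation for $u_k$ reads
\begin{align*}
\Da(v_k\1_{E_k})(x)&+v_k(x)\int_{E_k^c}j(y-x)\,dy
+d_k(x)^{-\alpha}\int\big(v_k(x+d_k(x)w)-v_k(x)\big)\nu_{x^k}(dw)\\
&=r_k^{\alpha-\gamma(Q_k)}(\lambda u_k-g_k)(x^k).
\end{align*}
The right side tends to $0$ uniformly, since $\|g_k\|_\gamma\to0$. By
\eqref{e:growth}, the first term converges to $\Da(v\1_H)$ in the sense of
distributions. We have $d_k(x)\to x_d$, and $\nu_{x^k}\to\nu_Q$ weakly by
\textbf{(A1)}. By \eqref{e:growth} and \textbf{(A2)}, the integrands in the
third term are uniformly integrable. So the second and third terms converge
boundedly and pointwise to the corresponding terms of $L^{\nu_Q}v$. This proves
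\eqref{e:l2}.

Since $0<\psi_Q(\gamma(Q))\le\eps_0$, Theorem \ref{t:liouville} shows that $v$
is constant. This is a contradiction.
\end{proof}

\begin{prop}\label{p:resolvent}
The equation $\lambda u-Lu=g$ in $D$ has a unique solution $U_\lambda g$ in
$C^\gamma(\oD)$. The operator $U_\lambda$ is linear and positive, it satisfies
\eqref{e:sup}, and $\|U_\lambda g\|_{C^\gamma}\le C_\lambda\|g\|_\gamma$.
\end{prop}
\begin{proof}
By \eqref{e:sup}, \eqref{e:m1} and Proposition \ref{p:uniform}, the solutions of
\eqref{e:restart} converge uniformly on $\oD$ along a sequence $\eps\to0$. The
limit obeys the stated bounds, and it solves the equation by \eqref{e:split}. It
is non-negative if $g\ge0$. Uniqueness, and hence linearity, follows from Lemma
\ref{l:mp}(a).
\end{proof}

\section{The proofs of Theorems \ref{t:main} and \ref{t:neumann}}\label{s:mp}

We start with an estimate that holds for every solution of the martingale
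problem.

\begin{lemma}\label{l:occupation}
Let $\gamma$ be admissible. Every solution of the martingale problem satisfies
\begin{equation}\label{e:occ}
\E\int_0^t\delta^{\gamma-\alpha}(Y_s)\,ds\le C(1+t).
\end{equation}
Moreover, $M^u$ is a martingale for every $u\in C^\gamma(\oD)$ with
$Lu\in C(D)$ and $\|Lu\|_\gamma<\infty$.
\end{lemma}
\begin{proof}
Let $F=\rho^\gamma$. Let $\chi_k$ be smooth convex functions on $[0,\infty)$
that vanish near $0$, with $0\le\chi_k'\le1$ and $\chi_k'\uparrow1$ on
$(0,\infty)$. Then $\chi_k(F)\in C_c^\infty(D)$. By convexity and
\eqref{e:barrier},
$$
L\chi_k(F)\ge\chi_k'(F)\,LF\ge c_1\chi_k'(F)\,\delta^{\gamma-\alpha}-C_1
\quad\text{in }D .
$$
Apply Definition \ref{d:mp} to $\chi_k(F)$, and localize. This gives
$$
c_1\E\int_0^t\big(\chi_k'(F)\delta^{\gamma-\alpha}\big)(Y_s)\,ds\le\|F\|_\infty+C_1t .
$$
Letting $k\to\infty$ proves \eqref{e:occ}. By \eqref{e:Lf} and \eqref{e:occ},
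$M^f$ is a true martingale for $f\in C_c^\infty(\R^d)$. For $f_\eps$ as in Lemma
\ref{l:approx}, $M^{f_\eps}_t\to M^u_t$ in $L^1$ by \eqref{e:occ} and dominated
convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $\gamma$ as in Section \ref{s:reg}.

\emph{Existence.} The operators $U_\lambda$ map $C(\oD)$ into itself and are
positive. By the uniqueness in Proposition \ref{p:resolvent}, they satisfy
$\lambda U_\lambda1=1$ and the resolvent equation.

Let $f\in C_c^\infty(\R^d)$. Then $f\in C^\gamma(\oD)$, so
$f=U_\lambda(\lambda f-Lf)$ by \eqref{e:Lf} and uniqueness. Since
$\sup\gamma<\sigma$, for every $\epsilon>0$ we have
$|Lf|\le\epsilon\delta^{\gamma-\alpha}+C_\epsilon$. By \eqref{e:sup}, for
$\lambda\ge1$,
$$
\|\lambda U_\lambda f-f\|_\infty=\|U_\lambda Lf\|_\infty\le C\epsilon+C_\epsilon/\lambda .
$$
Hence $\lambda U_\lambda f\to f$ as $\lambda\to\infty$, first for smooth $f$ and
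then for all $f\in C(\oD)$. By the Hille--Yosida theorem, $(U_\lambda)$ is the
resolvent of a conservative Feller process $(Y,\P_x)$ on $\oD$.

Let $\zeta_k\in C_c(D)$ satisfy $0\le\zeta_k\uparrow1$, with $\zeta_k=1$ on
$\{\delta\ge1/k\}$. Then $\|1-\zeta_k\|_\gamma\to0$, so
$U_\lambda(1-\zeta_k)\to0$. This proves (i) of Definition \ref{d:mp}. Applying
\eqref{e:sup} to $\zeta_k\delta^{\gamma-\alpha}$ gives
$$
\sup_x\E_x\int_0^\infty e^{-\lambda t}\delta^{\gamma-\alpha}(Y_t)\,dt<\infty .
$$
For $f\in C_c^\infty(\R^d)$ and $g=\lambda f-Lf$, we have
$\|g-\zeta_kg\|_\gamma\to0$ by \eqref{e:Lf}. Therefore
$$
f(x)=\lim_kU_\lambda(\zeta_kg)(x)=\E_x\int_0^\infty e^{-\lambda t}g(Y_t)\,dt,
\qquad x\in\oD .
$$
By the Markov property, $e^{-\lambda t}f(Y_t)+\int_0^te^{-\lambda s}g(Y_s)\,ds$
is a martingale. Integration by parts shows that $M^f$ is a martingale. So
$\P_\mu=\int\P_x\,\mu(dx)$ is a solution with initial distribution $\mu$.

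\emph{Uniqueness.} The generator of the Feller process is the set of pairs
$(u,\lambda u-g)$ with $g\in C(\oD)$ and $u=U_\lambda g$. For such a pair,
$u\in C^\gamma(\oD)$ and $Lu=\lambda u-g$ is bounded. By Lemma
\ref{l:occupation}, every solution of the martingale problem for $L$ solves the
martingale problem for this generator. The latter has a unique solution for
each initial distribution, by \cite[Theorem 4.4.1]{EK}.

\emph{Invariant measure.} An invariant probability measure exists because $\oD$
is compact. Any such measure lies in the kernel of $I-U_1^*$. The operator $U_1$
is compact on $C(\oD)$ by Proposition \ref{p:resolvent}. The kernel of $I-U_1$
consists of the constants, by Lemma \ref{l:mp}(b). Hence the kernel of $I-U_1^*$
is also one-dimensional.

\emph{Part} (b). The proof of Lemma \ref{l:occupation} applies with $\mu_s$ in
place of the law of $Y_s$. It gives
$\int_0^t\mu_s(\delta^{\gamma-\alpha})\,ds\le C(1+t)$, and then
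$$
\mu_t(u)-\mu_0(u)=\int_0^t\mu_s(\lambda u-g)\,ds,\qquad u=U_\lambda g,\ g\in C(\oD).
$$
Hence $\int_0^\infty e^{-\lambda t}\mu_t(g)\,dt=\mu_0(U_\lambda g)$ for all
$\lambda>0$. The claim follows from the uniqueness of Laplace transforms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:neumann}]
Everything except the last formula is in Proposition \ref{p:resolvent}. The
formula follows from Lemma \ref{l:occupation}, applied to $u=U_\lambda g$.
\end{proof}

We now show that the restriction $p<1$ is sharp. Suppose that $\alpha>1$, that
\textbf{(A1)} holds, and that the measures $\nu_x$ have uniformly bounded
moments of some order $\sigma_1\in(1,\alpha)$. Then \eqref{e:psi} defines
$\psi_Q$ on $(0,\sigma_1]$. If $\psi_Q(1)>0$ for all $Q$, then \textbf{(A2)} and
\textbf{(A3)} hold with $\sigma$ close to $1$, and Theorem \ref{t:main} applies.
In the opposite direction we have the following.

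\begin{prop}\label{p:sharp}
In this situation, if $\psi_Q(1)<0$ for some $Q\in\partial D$, then the
martingale problem for $L$ has no solution starting from $Q$.
\end{prop}
\begin{proof}
Choose $s\in(1,\sigma_1)$ with $\psi_Q(s)<0$. Let $F=\rho^s$ and
$\ell(x)=x\cdot n(Q)$. The computation in Lemma \ref{l:barrier} gives
$\delta^{\alpha-s}LF\to\psi_Q(s)$ and $\delta^{\alpha-1}L\ell\to\psi_Q(1)$ as
$x\to Q$. Hence $LF\le0$ and $L\ell\le-c\delta^{1-\alpha}$ in $D\cap B(Q,r)$,
for some $r>0$.

Suppose that there is a solution starting from $Q$, and let $\tau>0$ be its exit
time from $B(Q,r)$. By Definition \ref{d:mp}(ii),
$A_t:=\int_0^{t\wedge\tau}\delta^{1-\alpha}(Y_u)\,du$ is finite. Let $\zeta$ be
smooth, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. The functions
$f_k=\zeta(k\rho)F\in C_c^\infty(D)$ are uniformly Lipschitz and satisfy
$|\nabla^2f_k|\le C/\delta$. So $|Lf_k|\le C\delta^{1-\alpha}$. Moreover
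$f_k\to F$ uniformly and $Lf_k\to LF$ pointwise.

Let $\tau_m=\tau\wedge\inf\{t:A_t\ge m\}$. Dominated convergence gives
$\E F(Y_{t\wedge\tau_m})\le F(Q)=0$. Letting $m\to\infty$, we see that $Y$ stays
in $\partial D$ up to time $\tau$. This contradicts Definition \ref{d:mp}(i).
\end{proof}

For instance, this happens if $\nu_Q$ is a large multiple of the point mass at
$-n(Q)/2$. By \eqref{e:psi1}, it never happens for kernels of the form
\eqref{e:q}.

\section{Boundary decay and the invariance principle}\label{s:last}

\begin{proof}[Proof of Theorem \ref{t:decay}]
For the lower bound on $\P_x(T>t)$, take an admissible $\gamma$ with $\gamma(Q)$
close to $p(Q)$, and let $F=\rho^\gamma$. By \eqref{e:barrier}, $LF\ge0$ near
$\partial D$, so $LF\ge-C_3F$ in $D$ for some $C_3$. By Lemmas \ref{l:barrier}
and \ref{l:occupation}, $e^{C_3t}F(Y_t)$ is a submartingale. Since $F(Y_T)=0$ on
$\{T<\infty\}$, optional stopping gives
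$$
\rho(x)^{\gamma(x)}\le e^{C_3t}\|F\|_\infty\,\P_x(T>t).
$$
So the upper limit of the quotient is at most $p(Q)$. The quotient is
non-negative for $\delta(x)<1$, which finishes the proof if $p(Q)=0$.

Now let $0<s<p(Q)$. Let $x^*$ be a boundary point nearest to $x$, and put
$f=\rho^s+|\cdot-x^*|^2$. By Lemma \ref{l:barrier} and \eqref{e:Lf}, there is
$r>0$ such that $Lf\le-1$ in $D\cap B(x^*,r)$ for all $x$ close to $Q$.

Let $f_k=\zeta(k\rho)\rho^s+|\cdot-x^*|^2$, where $0\le\zeta\le1$ is as in the
previous proof. Then $f_k$ is smooth and $f_k\le f$, with equality on
$V_k=B(x^*,r)\cap\{\rho>2/k\}$. Hence $Lf_k\le-1$ on $V_k$. Let $\tau_k$ be the
exit time of $Y$ from $V_k$. For large $k$,
$$
\E_x[\tau_k\wedge t]+\E_x|Y_{\tau_k\wedge t}-x^*|^2\le f(x)\le C\delta(x)^s .
$$
A Feller process is quasi-left continuous. So the same bound holds for
$\tau=\lim_k\tau_k$, and on $\{\tau<\infty\}$ either $Y_\tau\in\partial D$ or
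$|Y_\tau-x^*|\ge r$. Therefore
$$
\P_x(T>t)\le\P_x(\tau>t)+\P_x(|Y_{\tau\wedge t}-x^*|\ge r)
\le C(t^{-1}+r^{-2})\,\delta(x)^s .
$$
Letting $s\uparrow p(Q)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:walk}]
Let $Y^h_t=S^h_{\lfloor t/h^\alpha\rfloor}$ and
$L_hf(x)=h^{-\alpha}\E_x[f(S^h_1)-f(x)]$. Put $j_h(w)=h^{-d-\alpha}\phi(w/h)$.
Then $j_h$ is even, $j_h(w)\le C(h+|w|)^{-d-\alpha}$, and $j_h\to j$ pointwise
as $h\to0$.

\emph{Step 1: the discrete generator.} For $f\in C_c^\infty(\R^d)$,
\begin{align*}
L_hf(x)={}&\int(f(x+w)-f(x))j_h(w)\,dw\\
&+\int_{\R^d\setminus\oD}\int(f(y)-f(z))R_h(x,z;dy)\,j_h(z-x)\,dz .
\end{align*}
The first term is bounded because $j_h$ is even. By \eqref{e:R},
$\int|y-z|^\sigma R_h(x,z;dy)\le C(h+|z-x|)^\sigma$. Hence
\begin{equation}\label{e:Lh}
|L_hf|\le C\|f\|_{C^2}(\delta\vee h)^{\sigma-\alpha}\quad\text{on }\oD .
\end{equation}

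Next let $\delta=\delta(x)>K_0h$, so that $R_h(x,\cdot\,;\cdot)=R(x,\cdot\,;\cdot)$.
Let $G$ be a function on $\oD$ such that
$|G(y)-G(x)|\le A(1+|y-x|/\delta)^\sigma$ on $\oD$, and
$\delta^2|\nabla^2G|\le A$ on $B(x,\delta/2)$. By \eqref{e:R}, evenness and
scaling,
\begin{equation}\label{e:compare}
|L_hG(x)-LG(x)|\le CA\delta^{-\alpha}\int\big(|w|^2\wedge|w|^\sigma\big)\,
|j_{h/\delta}(w)-j(w)|\,dw .
\end{equation}
The integral tends to $0$ as $h/\delta\to0$. In particular $L_hf\to Lf$ locally
uniformly in $D$.

\emph{Step 2: time spent near the boundary.} Apply \eqref{e:compare} to
$G=\rho^\theta$, with $A=C\delta^\theta$. Together with \eqref{e:barrier} for
the constant exponent $\theta$, it gives a large $K_1$ such that
$$
L_h\rho^\theta\ge\tfrac12c_1\delta^{\theta-\alpha}-C_1\quad\text{on }\{\rho\ge K_1h\}.
$$
Let $F_h=(\rho\vee K_1h)^\theta$. On $\{\rho\ge K_1h\}$ we have
$L_hF_h\ge L_h\rho^\theta$. On $\{\rho<K_1h\}$ the function $F_h$ takes its
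minimum value. From there, for small $h$, the proposed point falls in
$\{\rho\ge2K_1h\}$ with probability bounded below, because $D$ is $C^1$ and
$\phi\ge j/2$ far from the origin. So $L_hF_h\ge ch^{\theta-\alpha}$ there. Thus
$L_hF_h\ge c(\delta\vee h)^{\theta-\alpha}-C$ on all of $\oD$. For small $h$,
uniformly in the starting point, we obtain
\begin{equation}\label{e:occh}
\E\int_0^t(\delta(Y^h_s)\vee h)^{\theta-\alpha}ds\le C(1+t).
\end{equation}

\emph{Step 3: tightness.} Let $r=(\alpha-\theta)/(\alpha-\sigma)>1$. Apply
\eqref{e:Lh} to a function equal to $|\cdot-x|^2$ on $\oD$, and use
\eqref{e:occh} and H\"older's inequality. This gives
$$
\E_x|S^h_m-x|^2\le C(mh^\alpha)^{1-1/r},\qquad x\in\oD,\ mh^\alpha\le1 .
$$
By the strong Markov property and Aldous's criterion \cite{Al}, the laws of
$Y^h$ are tight.

\emph{Step 4: identification of the limit.} By \eqref{e:occh} and Fatou's lemma,
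any limit law satisfies $\E\int_0^t\delta(Y_s)^{\theta-\alpha}ds\le C(1+t)$,
where the integrand is $+\infty$ on $\partial D$. This gives (i) of Definition
\ref{d:mp}, and the integrability in (ii).

For $f\in C_c^\infty(\R^d)$, the process
$f(S^h_m)-\int_0^{mh^\alpha}L_hf(Y^h_s)\,ds$ is a martingale. By \eqref{e:Lh}
and \eqref{e:occh}, for $h<\epsilon$,
$$
\E\int_0^t\big(|L_hf|\,\1_{\{\delta<\epsilon\}}\big)(Y^h_s)\,ds
\le C(1+t)\,\epsilon^{\sigma-\theta}.
$$
The same bound holds for $Lf$ under the limit law. On $\{\delta\ge\epsilon/2\}$,
$L_hf$ converges uniformly to the continuous function $Lf$. So the martingale
property passes to the limit. Every limit law therefore solves the martingale
problem starting from $x$, and by Theorem \ref{t:main} it equals $\P_x$.
\end{proof}

\end{document}
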